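\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bv}{\bm{v}}
\newcommand{\Er}{E_{\mathrm{r}}}

\begin{document}

\title{Error Exponents for Oblivious Relaying\\ without Binning: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In oblivious relaying, a relay that does not know the channel codebook compresses the output of a noisy channel for a remote receiver. Wu and Joudeh derived an achievable error exponent for this problem. Their scheme uses one covering codebook per output type, bins each codebook, and decodes the message jointly with the quantization codeword. We give a short, self-contained proof of their theorem at full strength. The main observation is that binning contributes nothing to the exponent: a test channel that exceeds the rate limit can be degraded until it meets the limit, and two applications of the chain rule show that nothing is lost. A single quantization codebook and ordinary maximum mutual information decoding therefore suffice, and the error analysis is one union bound. The same argument gives the Kelly--Wagner exponent for source coding with a helper, with no binning at the helper.
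\end{abstract}

\section{Introduction}
We consider a transmitter whose codeword reaches a relay through a discrete memoryless channel $P_{Y|X}$. The relay describes what it hears to a receiver over a noiseless link of rate $B$, and it must do so without knowing the codebook. Sanderovich \emph{et al.} \cite{SSSK} formalized this restriction by drawing the codebook at random and hiding the draw from the relay. The model is called oblivious relaying, or the information bottleneck (IB) channel.

\subsection{Channel Reliability}
Wu and Joudeh \cite[Theorem 1]{WJ} proved an achievable error exponent for the IB channel under constant composition codes. Their exponent optimizes over all test channels $P_{U|Y}$, including those with $I(Y;U)>B$. To use such test channels, their relay covers each output type class separately, divides each cover into bins, and forwards the type and a bin index. The receiver searches over pairs consisting of a message and an element of the bin, and the analysis counts intersections of conditional type classes. This use of binning goes back to Shimokawa, Han and Amari \cite{SHA}. Kelly and Wagner \cite{KW} used it for source coding with a helper, the Wyner--Ahlswede--K\"orner (WAK) problem \cite{Wyner,AK}, and their exponent is rederived in \cite[Theorem 4]{WJ} by permuting IB channel codes.

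The closest arguments without binning are those of Graczyk, Lapidoth, Merhav and Pfister \cite{GLMP} for guessing, and of Wu and Joudeh \cite{WJ2} for source coding under logarithmic loss. Both use one cover per type and admit only test channels that meet the rate limit. The corresponding restricted exponent for the IB channel appears in a remark in \cite[Section IV-C]{WJ}, where binning is described as giving a generally better exponent. The restriction is also treated as a weakening in \cite[Section III-A]{KW}. One-shot and second-order bounds for the IB channel are given in \cite{LAL}.

\subsection{Contributions and Organization}
We show that the restricted exponent \emph{equals} the unrestricted one (Lemma~\ref{lem:degrade} and Corollary~\ref{cor:nobin}). We have not found this fact in the literature. It removes the bins and the joint search from the proof. It also absorbs the small loss of rate incurred in quantization, so the link rate is respected exactly.

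The other ingredients are standard, and we prove what we need of them. The codebook comes from Berger's random covering argument \cite{Berger}, applied to a universal distribution as in Mahmood and Wagner \cite{MW} (see also Merhav \cite{Merhav}), so that one codebook serves all types. The decoder is the maximum mutual information (MMI) decoder \cite{CK}. Apart from basic properties of entropy, we quote only the two type-counting estimates stated below.

Section~\ref{sec:setup} fixes the model and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} contains the whole proof of the main theorem. Section~\ref{sec:wak} adapts it to the WAK problem, and Section~\ref{sec:end} concludes.

\subsection{Notation}
Alphabets are finite, logarithms are natural, $|a|^+=\max\{a,0\}$, and $[t]=\{1,\dots,\lfloor t\rfloor\}$. A minimum or maximum that is not attained is read as an infimum or supremum, and $\min\emptyset=\infty$. Bold letters are sequences of length $n$. The joint type of $(\bx,\by)$ is $\hat P_{\bx\by}$, and $\hat H$ and $\hat I$ denote entropy and mutual information under the joint type of their arguments. The set of sequences of type $P$ is $\cT_n(P)$.

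Fix an arbitrary auxiliary alphabet $\cU$ and put $N=(n+1)^{|\cX||\cY||\cU|}$. Let $\bm a$ and $\bm c$ be sequences whose alphabet sizes have product at most $|\cX||\cY||\cU|$. Then $(\bm a,\bm c)$ has at most $N$ possible joint types, and
\begin{equation}\label{eq:size}
N^{-1}e^{n\hat H(\bm a|\bm c)}\le\big|\{\bm a':\hat P_{\bm a'\bm c}=\hat P_{\bm a\bm c}\}\big|\le e^{n\hat H(\bm a|\bm c)};
\end{equation}
see \cite[Chapter 2]{CK}. Grouping sequences by joint type gives, for each $\bm c$ and $h$,
\begin{equation}\label{eq:kraft}
\sum_{\bm a}e^{-n\hat H(\bm a|\bm c)}\le N,
\qquad
\big|\{\bm a:\hat H(\bm a|\bm c)\le h\}\big|\le Ne^{nh}.
\end{equation}
The unconditional versions are the case of constant $\bm c$.

\section{Problem Setup}\label{sec:setup}
The model is that of \cite{WJ}. A message is uniform on $[e^{nR}]$. The codewords are drawn independently and uniformly from a type class $\cT_n(P_n)$, and are revealed to the transmitter and the receiver only. The codeword $\bm X$ of the message is sent through $P^n_{Y|X}$. The relay observes the output $\bm Y$ and forwards $\varphi_n(\bm Y)$, where the map $\varphi_n:\cY^n\to[e^{nB}]$ does not depend on the codewords drawn. The receiver estimates the message from this index and the codebook.

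We call such a scheme an $(n,R,B)$-code with composition $P_n$. Its error probability, averaged over the message and the codebook, is $\bar\lambda(n,R,B)$. The reliability function $E(R,B)$ is the largest value of $\liminf_n-\frac1n\log\bar\lambda(n,R,B)$ over sequences of codes. In \cite{WJ} it is defined for rates below capacity, which forces $B>0$.

\section{Main Results and Discussions}\label{sec:results}
\subsection{Achievable Error Exponent}
For a distribution $Q$ on $\cX\times\cY\times\cU$, let
\begin{align}
F(Q)&=D(Q_{Y|X}\|P_{Y|X}|Q_X)+I_Q(X;U|Y)+\big|I_Q(X;U)-R\big|^+,\\
F_B(Q)&=D(Q_{Y|X}\|P_{Y|X}|Q_X)+I_Q(X;U|Y)\nonumber\\
&\hspace{3cm}+\big|I_Q(X;U)-R-|I_Q(Y;U)-B|^+\big|^+.
\end{align}
The two functions differ only in the binning penalty $|I_Q(Y;U)-B|^+$. The exponent of Wu and Joudeh is
\begin{equation}\label{eq:Er}
\Er(R,B,P_X)=\min_{Q_Y}\ \max_{P_{U|Y}}\ \min_{Q_{X|YU}:\,Q_X=P_X}F_B(Q),
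\end{equation}
where $Q=Q_Y\times P_{U|Y}\times Q_{X|YU}$.

\begin{theorem}[{\cite[Theorem 1]{WJ}}]\label{thm:main}
Let $R\ge0$ and $B>0$. For every $P_X$ and all types $P_n\to P_X$, there are $(n,R,B)$-codes with composition $P_n$ such that
\begin{equation}
\liminf_{n\to\infty}-\frac1n\log\bar\lambda(n,R,B)\ge\Er(R,B,P_X).
\end{equation}
Consequently, $E(R,B)\ge\max_{P_X}\Er(R,B,P_X)$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:proof}.
\end{proof}

The first step of the proof also simplifies the formula.

\begin{corollary}\label{cor:nobin}
For every auxiliary alphabet $\cU$,
\begin{equation}
\Er(R,B,P_X)=\min_{Q_Y}\ \max_{P_{U|Y}:\,I_Q(Y;U)\le B}\ \min_{Q_{X|YU}:\,Q_X=P_X}F(Q).
\end{equation}
\end{corollary}
\begin{proof}
See Section~\ref{sec:degrade}.
\end{proof}

The reason is that binning subtracts the whole excess $I(Y;U)-B$ from $I(X;U)$. Degrading $U$ until it meets the rate limit costs at most this much, even when $X\to Y\to U$ is not a Markov chain.

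\subsection{Connections to the WAK Problem}
In the WAK problem, $(\bm X,\bm Y)$ has law $P_{XY}^n$. A transmitter maps $\bm X$ into $[e^{nR}]$, a helper maps $\bm Y$ into $[e^{nB}]$, and a receiver estimates $\bm X$ from the two indices, with error probability $\lambda'(n,R,B)$. Let
\begin{equation}
F'_B(Q)=D(Q_{XY}\|P_{XY})+I_Q(X;U|Y)+\big|R-H_Q(X|U)-|I_Q(Y;U)-B|^+\big|^+,
\end{equation}
and let $F'$ be the same expression without the binning penalty.

\begin{theorem}[{\cite[Theorem 1]{KW}, \cite[Theorem 4]{WJ}}]\label{thm:wak}
For $R>0$ and $B\ge0$, there are codes such that
\begin{equation}
\liminf_{n\to\infty}-\frac1n\log\lambda'(n,R,B)\ge\min_{Q_Y}\ \max_{P_{U|Y}}\ \min_{Q_{X|YU}:\,H(Q_X)\ge R}F'_B(Q).
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:wak}.
\end{proof}

\section{Achievable Error Exponent}\label{sec:proof}
This section proves Theorem~\ref{thm:main}. We bound the error exponent of a plain quantizer by a min-max-min over \emph{sequences}, and then compare that quantity with \eqref{eq:Er}. The comparison rests on the following lemma.

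\subsection{Degrading the Test Channel}\label{sec:degrade}
\begin{lemma}\label{lem:degrade}
Fix $Q_Y$, $P_{U|Y}$ and $b\ge0$. There is a channel $P_{V|Y}$ into $\cU$ with $I(Y;V)\le b$ and the following property. Every $Q_{XYV}$ with $Q_{YV}=Q_Y\times P_{V|Y}$ extends to a distribution $Q_{XYVU}$ with $Q_{YU}=Q_Y\times P_{U|Y}$ under which
\begin{equation}\label{eq:two}
I(X;U|Y)\le I(X;V|Y),\qquad I(X;U)-|I(Y;U)-b|^+\le I(X;V).
\end{equation}
\end{lemma}
\begin{proof}
Let $(Y,U)\sim Q_Y\times P_{U|Y}$ and fix $u_0\in\cU$. Using an independent coin, set $V=U$ with probability $\theta$ and $V=u_0$ otherwise. As $\theta$ goes from $0$ to $1$, $I(Y;V)$ moves continuously from $0$ to $I(Y;U)$. Choose $\theta$ so that $I(Y;V)=\min\{b,I(Y;U)\}$. Since $Y\to U\to V$ is a Markov chain,
\[
I(Y;U|V)=I(Y;U)-I(Y;V)=|I(Y;U)-b|^+.
\]
Given $Q_{XYV}$, adjoin $U$ by drawing it from its conditional law given $(Y,V)$. This keeps the law of $(Y,U,V)$ and makes $I(X;U|Y,V)=0$. Hence
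\begin{align*}
I(X;U|Y)&\le I(X;U,V|Y)=I(X;V|Y),\\
I(X;U)&\le I(X;V)+I(X,Y;U|V)=I(X;V)+I(Y;U|V).\qedhere
\end{align*}
\end{proof}

Apply the lemma with $b=B-\delta$, where $0\le\delta\le B$. The distributions $Q_{XYU}$ and $Q_{XYV}$ share the marginal $Q_{XY}$, and so have the same divergence term. Since $|a+\delta|^+\le|a|^++\delta$, the inequalities \eqref{eq:two} give
\begin{equation}\label{eq:compare}
F_B(Q_{XYU})\le F(Q_{XYV})+\delta .
\end{equation}
The case $\delta=0$ is the inequality ``$\le$'' in Corollary~\ref{cor:nobin}. The reverse inequality holds because $F=F_B$ when $I_Q(Y;U)\le B$.

\subsection{Bottleneck Codebook}
\begin{lemma}\label{lem:cover}
Let $B>0$. For all large $n$ there is a nonempty set $\cB_n\subseteq\cU^n$ with $|\cB_n|\le e^{nB}$ and the following property. Whenever $\hat I(\by;\bv)\le B-n^{-1/2}$, with $\by\in\cY^n$ and $\bv\in\cU^n$, some $\bu\in\cB_n$ has $\hat P_{\by\bu}=\hat P_{\by\bv}$.
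\end{lemma}
\begin{proof}
Draw $\lfloor e^{nB}\rfloor\ge e^{nB}/2$ sequences independently, with probabilities proportional to $e^{-n\hat H(\bu)}$. The normalizing constant is at most $N$ by \eqref{eq:kraft}. Fix a pair $(\by,\bv)$ as in the statement. By \eqref{eq:size}, one draw has the required joint type with probability at least
\[
N^{-2}e^{n\hat H(\bv|\by)-n\hat H(\bv)}=N^{-2}e^{-n\hat I(\by;\bv)}\ge N^{-2}e^{\sqrt n-nB}.
\]
All draws therefore fail with probability at most $\exp\{-e^{\sqrt n}/(2N^2)\}$. There are at most $(|\cY||\cU|)^n$ pairs, so for large $n$ some outcome works for all of them.
\end{proof}

\subsection{Encoding and Decoding}
Write $\cT=\cT_n(P_n)$ and define
\begin{equation}\label{eq:beta}
\beta_n=\min_{\by\in\cY^n}\ \max_{\bu\in\cB_n}\ \min_{\bx\in\cT}F(\hat P_{\bx\by\bu}).
\end{equation}
On observing $\by$, the relay forwards the index of a sequence $\bu(\by)\in\cB_n$ that attains the maximum in \eqref{eq:beta}. This rule does not involve the codewords drawn, and it ensures that
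\begin{equation}\label{eq:guarantee}
F(\hat P_{\bx\by\bu(\by)})\ge\beta_n\qquad\text{for all }\bx\in\cT,\ \by\in\cY^n.
\end{equation}
The receiver learns $\bu=\bu(\by)$ exactly and picks a codeword $\bx$ with the least $\hat H(\bx|\bu)$. This is MMI decoding, because all codewords have the same type.

\subsection{Error Probability}
Condition on $(\bm X,\bm Y)=(\bx,\by)$ and let $\bu=\bu(\by)$. The other codewords are still uniform on $\cT$. By \eqref{eq:kraft} and \eqref{eq:size}, any one of them beats or ties $\bx$ with probability at most
\[
Ne^{n\hat H(\bx|\bu)}/|\cT|\le N^2e^{-n\hat I(\bx;\bu)}.
\]
The union bound, truncated at $1$, gives
\begin{equation}\label{eq:cond}
\Pr\{\text{error}\mid\bx,\by\}\le N^2e^{-n|\hat I(\bx;\bu)-R|^+}.
\end{equation}
Let $D=D(\hat P_{\by|\bx}\|P_{Y|X}|P_n)$, so that $P^n_{Y|X}(\by|\bx)=e^{-n(D+\hat H(\by|\bx))}$. By \eqref{eq:size} and the chain rule,
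\begin{equation}\label{eq:pair}
\Pr\{\bx,\by\}\le Ne^{-n(D+\hat H(\bx,\by))}
=Ne^{-n(D+\hat I(\bx;\bu|\by))}\,e^{-n\hat H(\by)}\,e^{-n\hat H(\bx|\by,\bu)}.
\end{equation}
In the product of \eqref{eq:cond} and \eqref{eq:pair}, the three terms of $F(\hat P_{\bx\by\bu})$ appear in the exponent. Using \eqref{eq:guarantee}, and then \eqref{eq:kraft} twice,
\begin{equation}\label{eq:final}
\bar\lambda(n,R,B)\le N^3e^{-n\beta_n}\sum_{\by}e^{-n\hat H(\by)}\sum_{\bx}e^{-n\hat H(\bx|\by,\bu(\by))}\le N^5e^{-n\beta_n}.
\end{equation}

\subsection{Error Exponent}\label{sec:limit}
Since $N$ is polynomial in $n$, it remains to show that $\beta=\liminf_n\beta_n$ is at least $\Er(R,B,P_X)$. We may assume $\beta<\infty$. Let $\by_n$ attain the outer minimum in \eqref{eq:beta}, and pass to a subsequence on which $\beta_n\to\beta$ and $\hat P_{\by_n}$ converges to some $Q_Y$.

Take any $P_{U|Y}$ and any $\delta\in(0,B)$, and let $P_{V|Y}$ be given by Lemma~\ref{lem:degrade} with $b=B-\delta$. For each letter $y$, fill the positions where $\by_n$ equals $y$ with letters of $\cU$ in the proportions $P_{V|Y}(\cdot|y)$, up to rounding. The resulting sequences $\bv_n$ satisfy $\hat P_{\by_n\bv_n}\to Q_Y\times P_{V|Y}$. Thus $\hat I(\by_n;\bv_n)\le B-n^{-1/2}$ for large $n$, and Lemma~\ref{lem:cover} provides $\bu_n\in\cB_n$ with $\hat P_{\by_n\bu_n}=\hat P_{\by_n\bv_n}$. By \eqref{eq:beta} and the choice of $\by_n$, some $\bx_n\in\cT_n(P_n)$ has
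\[
F(\hat P_{\bx_n\by_n\bu_n})\le\beta_n .
\]
Along a further subsequence these joint types converge to some $Q_{XYV}$, with $Q_X=P_X$ and $Q_{YV}=Q_Y\times P_{V|Y}$. The function $F$ is lower semicontinuous, since it is continuous where $Q_{XY}$ vanishes on the zeros of $P_{Y|X}$, a closed set, and is infinite elsewhere. Hence $F(Q_{XYV})\le\beta$.

Lemma~\ref{lem:degrade} and \eqref{eq:compare} now give a distribution $Q_{XYU}$ with
\[
Q_X=P_X,\qquad Q_{YU}=Q_Y\times P_{U|Y},\qquad F_B(Q_{XYU})\le\beta+\delta .
\]
As $P_{U|Y}$ and $\delta$ were chosen arbitrarily after $Q_Y$, definition \eqref{eq:Er} yields $\Er(R,B,P_X)\le\beta$. This proves the first claim of Theorem~\ref{thm:main}. The second follows because every $P_X$ is a limit of types, and the best code at each blocklength does at least as well as each code constructed here. \qed

\section{Connections to the WAK Problem}\label{sec:wak}
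We now prove Theorem~\ref{thm:wak}, first for $B>0$.

\subsection{Encoding and Decoding}
Let $\cS_n=\{\bx:\hat H(\bx)>R-n^{-1/2}\}$. By \eqref{eq:kraft}, at most $Ne^{nR-\sqrt n}$ sequences lie outside $\cS_n$. The transmitter gives each of them its own index, which for large $n$ leaves at least $e^{nR}/2$ indices unused. Each sequence in $\cS_n$ is assigned one of those, independently and uniformly.

The helper uses the relay's rule, with $F'$ and $\cS_n$ in place of $F$ and $\cT$ in \eqref{eq:beta}. Among the sequences that carry the transmitter's index, the receiver picks one with the least $\hat H(\bx|\bu)$.

\subsection{Error Analysis}
Sequences outside $\cS_n$ are always recovered, so we may assume $\cS_n\ne\emptyset$. For $\bx\in\cS_n$, \eqref{eq:kraft} and the truncated union bound give, on average over the assignment,
\[
\Pr\{\text{error}\mid\bx,\by\}\le2Ne^{-n|R-\hat H(\bx|\bu)|^+}.
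\]
Also $\Pr\{\bx,\by\}=e^{-n(D(\hat P_{\bx\by}\|P_{XY})+\hat H(\bx,\by))}$. Splitting $\hat H(\bx,\by)$ as in \eqref{eq:pair} and summing as in \eqref{eq:final} shows that some assignment has $\lambda'(n,R,B)\le2N^3e^{-n\beta_n}$.

Since $R-H(X|U)=I(X;U)+R-H(X)$ and Lemma~\ref{lem:degrade} preserves $Q_{XY}$, inequality \eqref{eq:compare} holds for $F'_B$ and $F'$. The function $F'$ is lower semicontinuous for the same reason as $F$. Section~\ref{sec:limit} therefore applies with one change: $\bx_n\in\cS_n$ gives the constraint $H(Q_X)\ge R$ in place of $Q_X=P_X$.

For $B=0$, let $\cB_n$ consist of the single sequence $(u_0,\dots,u_0)$. Run the same argument with $b=\delta=0$ and with $\theta=0$ in Lemma~\ref{lem:degrade}. Then $\bv_n$ is that sequence, so Lemma~\ref{lem:cover} is not needed. \qed

\section{Concluding Remarks}\label{sec:end}
The Wu--Joudeh exponent is attained by a relay that only quantizes and a receiver that uses the usual MMI rule. The case $\delta=0$ of \eqref{eq:compare} shows likewise that the Kelly--Wagner exponent is unchanged by the constraint $I(Y;U)\le B$. We close with two limits of the argument.

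\emph{1)} It concerns achievability only. The capacity converse and the sphere packing bound of \cite{WJ} are separate results, which we have neither used nor reproved.

\emph{2)} The analysis in \cite{WJ} also yields a separate theorem for mismatched decoding metrics. Lemma~\ref{lem:degrade} relies on the chain rule for mutual information, and we do not know whether binning is redundant for a fixed mismatched metric.

\end{document}
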